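\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\cntr}{cntr}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\Net}{Net}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Clustering via Preprocessing and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopelowitz and Krauthgamer showed how to preprocess a metric $M$ of low doubling
dimension so that, for any query set $Q\subseteq M$, a $(1+\veps)$--approximate
$1$-median, $p$-median or $p$-center can be found in time near-linear in $|Q|$
and almost independent of $|M|$. We give a short proof of their results, with
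slightly better bounds.

The main step is a deterministic coreset construction that needs no approximate
solution to start from. Sort $Q$ in an order fixed during preprocessing, cut it
into equal blocks, move the half of the points that are closest to the first
points of their blocks onto those points, and repeat with the other half.
The resulting instance is small enough for exhaustive search.
\end{abstract}

\section{Introduction}

Many clustering tasks concern different subsets of one large, fixed metric space
$(M,d)$. It then pays to process $M$ once and to treat each subset $Q\subseteq M$
as a query. The answer to a query is a set $C\subseteq M$ of at most $p$ centers.
Writing $d(q,C):=\min_{c\in C}d(q,c)$, the \emph{$p$-median} and
\emph{$p$-center} problems ask to minimize, respectively,
\[
  \med(Q,C):=\sum_{q\in Q}d(q,C)
  \qquad\text{and}\qquad
  \cntr(Q,C):=\max_{q\in Q}d(q,C).
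\]
Let $m=|M|$ and $n=|Q|$, and let $\ddim$ and $\Delta$ be the doubling dimension
and the aspect ratio of $M$. The centers may lie anywhere in $M$, yet the query
time should hardly depend on $m$.

Kopelowitz and Krauthgamer~\cite{KK12} achieved this with approximation factor
$1+\veps$. Their main result \cite[Theorem 4.1]{KK12} is a deterministic
$1$-median algorithm with preprocessing time
$2^{O(\ddim)}m\log\Delta\log\log\Delta$, space $2^{O(\ddim)}m$, and query time
$O(n\log n)+2^{O(\ddim)}\log\Delta+\veps^{-O(\ddim)}$. They also treat
$p$-center, and sketch a proof for $p$-median.

\subsection{Results}

We reprove all three results. Table~\ref{tab:results} lists our bounds, each of
which is at least as good as its counterpart in
\cite[Theorems 4.1, 6.1 and 7.1]{KK12}. The algorithms are deterministic, receive
$\veps$ and $p$ only at query time, and do not need to know $\ddim$.
The proof for $1$-median (Sections~\ref{sec:DS} and~\ref{sec:1med}) relies on no
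outside result. The other two use one standard data structure, for weighted
ancestor queries, exactly where \cite{KK12} uses it: to obtain the
$\log\log\log\Delta$ terms.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Problem & Query time\\
\hline\hline
$1$-median (Theorem~\ref{thm:1med})
 & $O(n\log n+\log\Delta)+\veps^{-O(\ddim)}$\\
\hline
$p$-center (Theorem~\ref{thm:pcenter})
 & $O(n\log n+p\log\log\log\Delta)+\veps^{-O(p\cdot\ddim)}$\\
\hline
$p$-median (Theorem~\ref{thm:pmed})
 & $O(n\log n+p\log n\cdot\log\log\log\Delta)+(\veps^{-O(\ddim)}\log n)^{p+1}$\\
\hline
\end{tabular}
\caption{Query times for $(1+\veps)$--approximation. Preprocessing takes
$2^{O(\ddim)}m\log\Delta$ time and $2^{O(\ddim)}m$ words in all three cases.}
\label{tab:results}
\end{table}

\subsection{Techniques}

The $1$-median algorithm of \cite{KK12} projects a net-tree of $M$ onto $Q$ and
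descends it level by level. Along the way it maintains a tentative center,
representatives of the nearby query points, and an estimate for the points
already discarded as far. This yields a constant-factor solution, which is then
refined using a second family of representatives. Most of the analysis goes into
controlling the errors of these estimates.

We shrink $Q$ \emph{before} looking for a center, and so need none of these
steps. In the left-to-right order of the leaves of a net-tree, every ball is
covered by a few intervals of much smaller diameter. This holds in particular for
balls around the unknown optimal centers. Hence, if the sorted query is cut into
sufficiently many equal blocks, most points are very close to the first point of
their block. Repeating this observation gives a \emph{coreset} of size
$p\,\veps^{-O(\ddim)}\log n$ (Lemma~\ref{lem:coreset}). For $1$-median, it remains
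to take the best coreset point and to try a net of one ball around it.

\subsection{Related Work}

The closest work is \cite{KK12}. Earlier, Cygan, Kowalik, Mucha, Pilipczuk and
Sankowski~\cite{CKMPS10} studied optimization over subsets of a preprocessed
doubling metric, in a model with no distance oracle at query time. Both papers
sort the query by leaf order, as a step in extracting a subtree. For clustering
without preprocessing, Cohen-Addad, Feldmann and Saulpic~\cite{CFS21} give
randomized approximation schemes that run in near-linear time in doubling metrics.

Our ingredients have the following sources. The net hierarchy and its neighbor
lists are standard \cite{KL04,HM06,BKL06}; we include their construction for
completeness. Setting aside the points closest to a sample and recursing on the
rest is the \emph{successive sampling} of Mettu and Plaxton~\cite{MP04}, who use
random samples and obtain a constant factor in general metrics. Evenly spaced
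points along a Z-order were used by Zheng, Jestes, Phillips and Li~\cite{ZJPL13}
for kernel density estimates. What we add is that successive sampling with evenly
spaced points gives $(1+\veps)$ accuracy deterministically, and that this replaces
the query machinery of \cite{KK12}. Coresets obtained by moving points, and
candidate centers taken from exponential grids, go back to Har-Peled and
Mazumdar~\cite{HM04}. Our $p$-center algorithm follows the outline of \cite{KK12},
with a linear scan in place of the projected tree.

\subsection{Preliminaries}

Let $B(q,R):=\{x\in M: d(q,x)\le R\}$. Every ball can be covered by $2^{\ddim}$
balls of half its radius, and $\Delta$ is the ratio of the largest to the smallest
nonzero distance. We assume $m\ge2$, so $\ddim\ge1$. As in \cite{KK12}, a word
holds a pointer or a distance, and evaluating a distance takes constant time.
Logarithms are to base $2$, and inside asymptotic bounds they are taken to be at
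least $1$. We write $\OPT$ for the optimal value of the query at hand.
Throughout, $0<\veps\le\frac12$ and $\eta:=\veps/20$.

\section{The Data Structure}\label{sec:DS}

\paragraph{Nets.}
Fix $x_0\in M$, let $h$ be the least integer such that $d(x_0,q)<2^h$ for all
$q\in M$, and put $Y_h:=\{x_0\}$. As long as $Y_i\ne M$, form $Y_{i-1}$ by starting
from $Y_i$, scanning $M$, and adding each point that is at distance at least
$2^{i-1}$ from all current members. Thus the points of $Y_i$ are at least $2^i$
apart, and $d(q,Y_i)<2^i$ for all $q\in M$. Rescale by a power of $2$ so that the
last net is $Y_0=M$. The smallest nonzero distance then lies in $[1,2)$, and
$h\le\log\Delta+2$. Define
\[
  L_i(q):=Y_i\cap B(q,5\cdot2^i)
  \qquad\text{and}\qquad
  \lambda:=\max_{q\in M,\ 0\le i\le h}|L_i(q)|.
\]
Halving the radius four times gives balls that contain at most one point of $Y_i$
each, so $2\le\lambda\le2^{4\ddim}$.

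\paragraph{Cells and the order.}
Form a tree whose level $i$ nodes are the pairs $(x,i)$ with $x\in Y_i$. The parent
of $(x,i-1)$ is $(x,i)$ if $x\in Y_i$, and otherwise is any $(z,i)$ with
$d(x,z)<2^i$. The children of $(x,i)$ come from $L_{i-1}(x)$, so there are at most
$\lambda$ of them. Identify the leaves with $M$, and call the set of leaves below a
node its \emph{cell}. The cell of $(x,i)$ contains $x$, and all its points are at
distance less than $2^{i+1}$ from $x$, by summing along tree paths. Number the
points of $M$ in depth-first order. \emph{Every cell is an interval of this order.}

We store a node $(x,i)$, together with $L_i(x)$, only if it is the root, is a leaf,
has several children, or has $L_i(x)\neq\{x\}$. The other nodes form paths of copies
of a single point, which we contract. A node on such a path is addressed by its
level and the stored node below it.

\begin{lemma}\label{lem:build}
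The contracted tree, its lists, the order and $\lambda$ can be computed in time
$2^{O(\ddim)}m\log\Delta$ using $2^{O(\ddim)}m$ words.
\end{lemma}
\begin{proof}
Suppose $L_i(q)$ is known for every $q\in M$. Any point of $Y_{i-1}$ within
$5\cdot2^{i-1}$ of $q$ has its parent in $L_i(q)$. So by inspecting the at most
$\lambda^2$ current children of $L_i(q)$, we can decide whether the scan adds $q$ to
$Y_{i-1}$; if it does, a parent for $q$ is found in $L_i(q)$. After the scan, the
same inspection yields $L_{i-1}(q)$. Each level thus takes $O(\lambda^2m)$ time, and
only two levels need to be held in full at once.

For the space, consider distinct points with $z\in L_i(x)$ and $x\in Y_i$. Then
$2^i\le d(x,z)\le5\cdot2^i$, so the pair occurs at no more than three levels. Charge
it to the point that entered the nets last, say $x$ at level $j\ge i$. Since
$z\in L_j(x)$, each point is charged for at most $\lambda$ pairs. There are also
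fewer than $m$ nodes with several children, so the total size is $O(\lambda m)$.
\end{proof}

\paragraph{Covering a ball.}
The queries use the tree only through the order and the next lemma. Let
\[
  t:=\ceil{\log(8/\eta)}
  \qquad\text{and}\qquad
  K:=\lambda^{t+1}\le\veps^{-O(\ddim)}.
\]

\begin{lemma}\label{lem:cover}
For all $q\in M$ and $R\ge0$, the ball $B(q,R)$ is covered by at most $K$ cells of
diameter at most $\eta R$. A set $\Net(q,R)$ consisting of one point from each of
these cells can be computed in time $O(\log\Delta+K)$.
\end{lemma}
\begin{proof}
If $R<1$, take the leaf $q$. Otherwise let $i:=\min\{h,\ceil{\log R}\}$, and walk up
from $q$ to its ancestor $(x,i)$. The level $i$ cells of the points of $L_i(x)$ cover
the ball. This is clear if $i=h$. If $i<h$, the level $i$ ancestor of any point in
the ball is within $2^{i+1}+R+2^{i+1}\le5\cdot2^i$ of $x$. Now replace these at most
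$\lambda$ nodes by their descendants at level $\max\{0,i-t\}$, which takes $O(K)$
time. We get at most $K$ cells, each of diameter at most
$2^{i-t+2}\le8R/2^t\le\eta R$.
\end{proof}

\section{Algorithm for $1$-median}\label{sec:1med}

\begin{theorem}\label{thm:1med}
A finite metric $M$ can be preprocessed in time $2^{O(\ddim)}m\log\Delta$, using
$2^{O(\ddim)}m$ words, so that for any $Q\subseteq M$ and $0<\veps\le\frac12$, a
$(1+\veps)$--approximate $1$-median of $Q$ can be found deterministically in time
$O(n\log n+\log\Delta)+\veps^{-O(\ddim)}$.
\end{theorem}

The preprocessing is that of Lemma~\ref{lem:build}. A query first builds a coreset
and then searches for a center.

\subsection{The Coreset}

The procedure in Figure~\ref{fig:coreset} computes a map $\pi:Q\to Q$. We state it
for general $p$, since the proof is the same.

\begin{figure}[htb]
\hrule\medskip
\begin{tabbing}
\hspace*{.3in}\=\hspace*{.25in}\=\kill
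1.\>{\bf let} $P$ be the list of points of $Q$, sorted in the order of Section~\ref{sec:DS}\\
2.\>{\bf while} $P$ is not empty\\
3.\>\>{\bf let} $s\leftarrow|P|$ and $b\leftarrow\ceil{s/(4pK)}$\\
4.\>\>cut $P$ into blocks of $b$ consecutive points (the last may be shorter)\\
5.\>\>{\bf let} $\head(q)$ be the first point in the block of $q$, for each $q\in P$\\
6.\>\>select the $\ceil{s/2}$ points $q\in P$ with the smallest $d(q,\head(q))$\\
7.\>\>{\bf for each} selected $q$, set $\pi(q)\leftarrow\head(q)$ and delete $q$ from $P$
\end{tabbing}
\vspace{-.15in}
\caption{Coreset construction for a $p$-median query $Q$.}
\label{fig:coreset}
\medskip\hrule
\end{figure}

\begin{lemma}\label{lem:coreset}
The procedure takes $O(n\log n)$ time, the set $S:=\pi(Q)$ has at most
$4pK(1+\log n)$ points, and
\[
  \sum_{q\in Q}d(q,\pi(q))\le4\eta\cdot\OPT.
\]
\end{lemma}
\begin{proof}
A round takes $O(s\log s)$ time, has at most $4pK$ heads, and at least halves $s$.
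This gives the first two claims.

Let $A$ be an optimal set of centers, and let $\ell_1\ge\dots\ge\ell_n$ be the
distances $d(q,A)$ for $q\in Q$. Fix a round and put $R:=\ell_{\ceil{s/4}}$. Fewer
than $s/4$ points of $P$ are farther than $R$ from $A$. By Lemma~\ref{lem:cover},
the others lie in at most $pK$ cells of diameter at most $\eta R$. The points of $P$
in one cell are consecutive in $P$, so all but the first $b-1$ of them have their
head in that same cell. As $pK(b-1)<s/4$, more than $s/2$ points of $P$ satisfy
$d(q,\head(q))\le\eta R$. In particular, all the selected points do.

Number the points of $Q$ from $n$ down to $1$ as they are deleted. Point number $u$
is deleted in a round with $s\ge u$, so it moves by at most
$\eta\,\ell_{\ceil{s/4}}\le\eta\,\ell_{\ceil{u/4}}$. Finally,
$\sum_{u=1}^n\ell_{\ceil{u/4}}\le4\sum_{u=1}^n\ell_u=4\,\OPT$.
\end{proof}

Give each $v\in S$ the weight $|\pi^{-1}(v)|$. The cost of a center set $C$ on the
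coreset is
\[
  g(C):=\sum_{q\in Q}d(\pi(q),C)=\sum_{v\in S}|\pi^{-1}(v)|\cdot d(v,C),
\]
and it can be evaluated in time $O(|S|\cdot|C|)$. Let $g^*$ be its minimum over all
$C\subseteq M$ with $|C|\le p$. By Lemma~\ref{lem:coreset} and the triangle
inequality, $|g(C)-\med(Q,C)|\le4\eta\,\OPT$ for every $C$. Hence
$g^*\le(1+4\eta)\OPT$, and
\begin{equation}\label{eq:transfer}
  g(C)\le(1+8\eta)g^*
  \quad\Longrightarrow\quad
  \med(Q,C)\le(1+16\eta+32\eta^2)\OPT\le(1+\veps)\OPT.
\end{equation}

\subsection{Finding the Center}

Build the coreset with $p=1$, and let $y$ minimize $g$ over $S$. Return a point $x$
that minimizes $g$ over $\Net(y,R)$, where $R:=2g(y)/n$.

\paragraph{Correctness Analysis.}
Let $a\in M$ attain $g^*$, and let $a'$ be a point of $S$ nearest to $a$. Every
$v\in S$ has $d(v,a')\le d(v,a)+d(a,a')\le2d(v,a)$, and so $g(y)\le g(a')\le2g^*$.
Summing $d(a,y)\le d(a,\pi(q))+d(\pi(q),y)$ over $q\in Q$ gives
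$n\cdot d(a,y)\le g^*+g(y)\le2g(y)$, that is, $a\in B(y,R)$. Some point of
$\Net(y,R)$ is therefore within $\eta R$ of $a$, and
\[
  g(x)\le g^*+n\eta R=g^*+2\eta\,g(y)\le(1+4\eta)g^*.
\]
By \eqref{eq:transfer}, $x$ is a $(1+\veps)$--approximate $1$-median of $Q$.

\paragraph{Runtime Analysis.}
The coreset takes $O(n\log n)$ time and the net takes $O(\log\Delta+K)$. We evaluate
$g$ at no more than $|S|+K$ points, in total time $O(K^2\log^2n)$. Since
$K^2\log^2n\le K^4+\log^4n\le\veps^{-O(\ddim)}+O(n)$, Theorem~\ref{thm:1med}
follows.\qed

\section{Algorithm for $p$-center}\label{sec:pcenter}

\begin{theorem}\label{thm:pcenter}
Within the preprocessing bounds of Theorem~\ref{thm:1med}, $p$-center queries can be
answered with approximation factor $1+\veps$ in time
$O(n\log n+p\log\log\log\Delta)+\veps^{-O(p\cdot\ddim)}$.
\end{theorem}

From here on we speed up the walk to an ancestor in Lemma~\ref{lem:cover}. Like
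\cite{KK12}, we take the computation of $\ceil{\log R}$ to be a constant-time
operation, and use the following known result.

\begin{fact}[Weighted ancestors \cite{FM96,KL07,GLN14}]\label{fact:wa}
Consider a rooted tree with $N$ nodes, whose levels are integers in $\{0,\dots,h\}$
that strictly increase toward the root. In time $O(N\log h)$ one can build a
structure of $O(N)$ words that, given a leaf and an integer $i$, returns the highest
ancestor of level at most $i$ in time $O(\log\log h)$.\footnote{The cited papers
reduce the problem to predecessor search, for which we use y-fast
tries~\cite{Wil83}. Each trie holds at most $h+1$ keys, so its dictionary can be built
deterministically within the stated time~\cite{HMP01}.}
\end{fact}

Applied to the contracted tree, this fits within the preprocessing bounds, and
$\Net(q,R)$ now takes $O(\log\log\log\Delta+K)$ time. (The same change replaces
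$\log\Delta$ by $\log\log\log\Delta$ in the query time of Theorem~\ref{thm:1med}.)
We also use the standard estimate that, for $u\ge1$, a set of at most $pu$ elements
has at most $(eu)^p$ subsets of size at most $p$.

\begin{proof}[Proof of Theorem~\ref{thm:pcenter}]
The farthest-point algorithm of Gonzalez~\cite{Gon85} finds, in time $O(np)$, a set
$Z\subseteq Q$ of at most $p$ points with $\rho:=\cntr(Q,Z)\le2\,\OPT$. Let
$X:=\bigcup_{z\in Z}\Net(z,2\rho)$ and $\delta:=2\eta\rho$. Scan $Q$ in sorted order,
keeping the first point and then each point that is farther than $\delta$ from the
last one kept. Let $S$ be the set of kept points. Return a set $C\subseteq X$ of at
most $p$ points that minimizes $\cntr(S,C)$.

An optimal center that serves some query point is within $\OPT+\rho\le2\rho$ of $Z$,
and hence within $\delta$ of $X$. Thus $\cntr(S,C)\le\OPT+\delta$. Every query point
is within $\delta$ of $S$, so $\cntr(Q,C)\le\OPT+2\delta\le(1+8\eta)\OPT$.

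The at most $pK$ cells that define $X$ cover $Q$. Each is an interval of diameter at
most $\delta$, so it contains at most one kept point. Hence $|S|,|X|\le pK$, and
exhaustive search takes time $O(p^2K(eK)^p)\le\veps^{-O(p\cdot\ddim)}$. The nets take
$O(p\log\log\log\Delta+pK)$ time and sorting takes $O(n\log n)$. Finally,
$np\le n\log n+p2^p$, because either $p\le\log n$ or $n<2^p$.
\end{proof}

\section{Algorithm for $p$-median}\label{sec:pmed}

\begin{theorem}\label{thm:pmed}
Within the preprocessing bounds of Theorem~\ref{thm:1med}, $p$-median queries can be
answered with approximation factor $1+\veps$ in time
$O(n\log n+p\log n\cdot\log\log\log\Delta)+(\veps^{-O(\ddim)}\log n)^{p+1}$.
\end{theorem}

\begin{proof}
Build the coreset $S$ of Lemma~\ref{lem:coreset}, and let $Z$ minimize $g$ among the
subsets of $S$ of size at most $p$. Put $r:=g(Z)/n$. If $r=0$, return $Z$. Otherwise
return a minimizer of $g$ among the subsets of size at most $p$ of
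\[
  X:=\bigcup_{z\in Z}\ \bigcup_{j=0}^{\ceil{\log(2n)}}\Net(z,2^jr).
\]

By \eqref{eq:transfer}, it suffices to treat $r>0$ and to exhibit such a subset of
cost at most $(1+8\eta)g^*$. Let $A$ attain $g^*$. Assign each $v\in S$ to a nearest
center in $A$, and discard the unused centers. Moving each center to its nearest
point of $S$ shows, as for $p=1$, that $g(Z)\le2g^*$. If $v$ is assigned to $a$, then
\[
  d(a,Z)\le d(v,A)+d(v,Z)\le g^*+g(Z)\le2nr.
\]
So the least $j\ge0$ with $2^jr\ge d(a,Z)$ is at most $\ceil{\log(2n)}$, and it
satisfies $2^jr\le r+2d(a,Z)$. Hence some $a'\in X$ has
$d(a,a')\le\eta(r+2d(a,Z))$. For $A':=\{a':a\in A\}$ and every $v\in S$ we obtain
\[
  d(v,A')\le d(v,A)+\eta\bigl(r+2d(v,A)+2d(v,Z)\bigr).
\]
Summing with the weights gives $g(A')\le g^*+\eta(2g^*+3g(Z))\le(1+8\eta)g^*$.

The coreset takes $O(n\log n)$ time, and there are $O(p\log n)$ calls to $\Net$. Both
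$S$ and $X$ have $O(pK\log n)$ points. The two exhaustive searches therefore examine
$(O(K\log n))^p$ sets, each in time $O(p^2K\log n)$, for a total of
$(\veps^{-O(\ddim)}\log n)^{p+1}$.
\end{proof}

\end{document}
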